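\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}

\title{Sharp Thresholds for Total Variation Deblurring of One Dimensional Bar Codes, Below and Beyond the $X$-Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a blurred bar code of $X$-dimension $\omega$ by minimising, over all bar codes, the total variation plus an $L^2$ fidelity term. Choksi and van Gennip gave a sufficient condition for exact recovery with hat kernels of size at most $\omega/2$, and conjectured that much larger blur is admissible. We replace their condition by a necessary and sufficient one, valid for all symmetric unimodal profiles, and find all pairs of unequal blurring and deblurring sizes for which exact recovery is possible. We then treat known kernels of any size $\sigma$. For the hat kernel the critical fidelity parameter is bounded independently of the length of the bar code if $\sigma<2\omega$. It grows like the third power of the length if $2\omega\le\sigma<4\omega$, and like the fourth power if $\sigma\ge4\omega$. For Gaussians with $\sigma>\omega/\pi$ we find it up to a factor of six. We also prove stability under noise.
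\end{abstract}

\section{Introduction and notation}\label{sec:intro}

A one dimensional bar code stores information in the widths of its bars and spaces, the smallest of which is called the \emph{$X$-dimension}. A scanner records the code only after convolution with a blurring kernel. The question behind this article is: \emph{How much blur can total variation minimisation undo exactly, and how heavily must the data be weighted for it to do so?}

Total variation regularisation goes back to Rudin, Osher and Fatemi \cite{ROF}, and was analysed for bar codes by Esedo\=glu \cite{E}. Our starting point is the exact recovery theorem of Choksi and van Gennip \cite{CvG}, which we recall after fixing notation.

Let $\B$ be the set of characteristic functions of finite unions of bounded intervals in $\R$, identified if they agree a.e. The jump points of $u\in\B$ are its \emph{interfaces}, and their number $N(u):=\int_\R|u'|$ is even. The set $\B_\omega$ consists of those $z\in\B$ whose interfaces are at least $\omega$ apart. We write $\B(\ell)$ and $\B_\omega(\ell)$ for the members which vanish outside $[0,\ell]$, with $\ell=\infty$ meaning no restriction. The norm and inner product of $L^2(\R)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\widehat k(\xi):=\int k(x)e^{-ix\xi}\,dx$.

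A \emph{profile} is an even probability density $\phi$ with support $[-1,1]$ which is non-increasing on $(0,\infty)$. We set $\phi_s:=s^{-1}\phi(\cdot/s)$ and $\phi_0:=\delta_0$. The main example is the hat function $\Lambda(x):=(1-|x|)_+$. Given $z\in\B_\omega$, a blurring size $\sigma\ge0$, a deblurring size $\rho\ge0$ and a fidelity parameter $\lambda>0$, consider
\[
F_3(u):=N(u)+\lambda\|\phi_\rho*u-\phi_\sigma*z\|^2 .
\]
As in \cite{CvG}, the cases $\rho=0$ and $\rho=\sigma$ are called $F_1$ and $F_2$. We say that $F_3$ \emph{recovers} $\B_\omega$ if, for every $z\in\B_\omega$, its unique minimiser over $\B$ is $z$.

The main result of \cite{CvG}, their Theorem 1.2, concerns $\phi=\Lambda$ and $\sigma\le\rho\le\omega/2$. It states that if
\begin{equation}\label{eq:old}
\frac2\lambda+\frac{17\rho^3+5\rho\sigma^2-\sigma^3}{15\rho^2}<\omega ,
\end{equation}
then $z$ is the unique minimiser among bar codes on $[0,1]$ which begin and end with the same colours as $z$. On the basis of simulations, the authors conjecture that deconvolution succeeds for $\sigma$ far beyond $\omega$. They also suggest that the case $0<\rho<\sigma$ might be handled with an upper bound on $\lambda$.

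Our first theorem covers the range of \eqref{eq:old} and all pairs $\rho\ne\sigma$. For a probability measure $K$ let $m(K):=\int|t|\,dK(t)$, and put
\[
\mu:=m(\phi_\rho*\phi_\rho),\qquad \nu:=m(\phi_\rho*\phi_\sigma).
\]

\begin{theorem}\label{thm:sharp}
Let $\phi$ be any profile.
\begin{enumerate}
\item If $\sigma\le\rho\le\omega/2$, then $F_3$ recovers $\B_\omega$ if and only if
\begin{equation}\label{eq:sharp}
\frac2\lambda+2\nu-\mu<\omega .
\end{equation}
\item If $\rho<\sigma\le\omega-\rho$, then \eqref{eq:sharp} is necessary for $F_3$ to recover $\B_\omega$. It is sufficient together with
\begin{equation}\label{eq:upper}
\lambda\Bigl(1-\frac\rho\sigma\Bigr)\mu\le2 .
\end{equation}
If $\rho>0$, these two conditions hold on a non-empty interval of values of $\lambda$, and every $z\neq0$ in $\B_\omega$ ceases to be a minimiser for large $\lambda$.
\item In all other cases with $\rho\ne\sigma$, that is, if $\rho+\max\{\rho,\sigma\}>\omega$, there is a $z\in\B_\omega$ which minimises $F_3$ for no $\lambda$.
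\end{enumerate}
\end{theorem}

The moments of the hat function are computed in Appendix~\ref{app}. They show that the coefficient $17$ in \eqref{eq:old} can be lowered to $3$, and no further.

\begin{corol}\label{cor:hat}
Let $\phi=\Lambda$ and $\sigma\le\rho\le\omega/2$ with $\rho>0$. Then $F_3$ recovers $\B_\omega$ if and only if
\[
\frac2\lambda+\frac{3\rho^3+5\rho\sigma^2-\sigma^3}{15\rho^2}<\omega .
\]
For $F_2$ this reads $\frac2\lambda+\frac7{15}\sigma<\omega$.
\end{corol}

By part 3 of the theorem, exact recovery of all bar codes under large blur requires $\rho=\sigma$. We therefore turn to
\[
F_2(u)=N(u)+\lambda\|k*(u-z)\|^2 ,
\]
and now allow any real $k\in L^1(\R)$ with $\int k=1$. For $\omega\le\ell\le\infty$ define the \emph{critical fidelity parameter}
\[
\lambda_*(\ell):=\sup\left\{\frac{N(z)-N(u)}{\|k*(u-z)\|^2}\;:\;z\in\B_\omega(\ell),\ u\in\B(\ell),\ N(u)<N(z)\right\}.
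\]
Note that $k*(u-z)\ne0$ whenever $u\ne z$, because $\widehat{u-z}$ is entire and $\widehat k\neq0$ near $0$. Thus for $\lambda>\lambda_*(\ell)$ every $z\in\B_\omega(\ell)$ is the unique minimiser of $F_2$ over $\B(\ell)$, while for $\lambda<\lambda_*(\ell)$ some such $z$ is not a minimiser.

\begin{theorem}\label{thm:general}
Let $W(t):=\cos^2(\pi t/2)/(1-t^2)$.
\begin{enumerate}
\item For every $k$,
\[
\lambda_*(\infty)\le\frac4\omega\,\sup_{0\le t<1}\frac{W(t)}{|\widehat k(\pi t/\omega)|^2}\le\frac4\omega\,\sup_{|\xi|\le\pi/\omega}\frac1{|\widehat k(\xi)|^{2}} .
\]
In particular, if $\widehat k$ has no zero in $[0,\pi/\omega]$, then a single $\lambda$ recovers bar codes of all lengths.
\item Let $k$ be the Gaussian with standard deviation $\sigma>\omega/\pi$, and let $\alpha:=\pi^2\sigma^2/\omega^2$. Then
\[
\frac14\,\frac{e^{\alpha}}{\alpha}\le\omega\lambda_*(\infty)\le\frac32\,\frac{e^{\alpha}}{\alpha}.
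\]
\end{enumerate}
\end{theorem}

For the hat function we find the order of $\lambda_*$ for every size of blur.

\begin{theorem}\label{thm:hat}
Let $k=\Lambda_\sigma$ and $r:=\sigma/\omega>0$. Below, $c,C,\ell_0$ are positive constants which depend only on $r$.
\begin{enumerate}
\item If $r<2$, then $\dfrac1{20(2-r)^3}\le\omega\lambda_*(\infty)\le\dfrac{64}{(2-r)^3}$.
\item If $2\le r<4$, then $c(\ell/\omega)^3\le\omega\lambda_*(\ell)\le C(\ell/\omega)^3$ for all $\ell\ge\ell_0\omega$.
\item If $r\ge4$, then $c(\ell/\omega)^4\le\omega\lambda_*(\ell)\le C(\ell/\omega)^4$ for all $\ell\ge\ell_0\omega$.
\end{enumerate}
\end{theorem}

Finally we allow noise. If $\widehat k$ has no zero in $[0,\pi/\omega]$, then by continuity there is a $\tau>1$ such that
\[
\beta:=(1-\tau^{-2})\min_{|\xi|\le\tau\pi/\omega}|\widehat k(\xi)|^2>0 .
\]

\begin{theorem}\label{thm:noise}
Let $k$ and $\beta$ be as above, $z\in\B_\omega$, $f\in L^2(\R)$ and $\eta:=\|f-k*z\|$. Assume that $\lambda\ge8/(\beta\omega)$ and $\lambda\eta^2<1/4$. Let $u\in\B$ be a bar code, for instance a minimiser, whose energy $N(u)+\lambda\|k*u-f\|^2$ does not exceed that of $z$. Then $N(u)=N(z)$, and the ordered interfaces $x_i$ of $z$ and $y_i$ of $u$ satisfy
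\[
\sum_i|x_i-y_i|^2\le\frac{8\omega}{\beta}\,\eta^2 .
\]
\end{theorem}

\begin{remark}{\bf Other kernels.}
When $\rho=\sigma$, the proof of Theorem~\ref{thm:sharp} does not use the monotonicity of $\phi$. Hence $\lambda_*(\ell)=2/(\omega-m(k*k))$ for every even probability density $k$ supported in $[-\omega/2,\omega/2]$ and every $\ell\ge\omega$.
\end{remark}

Let us compare these results with earlier ones. Since we minimise over all of $\B$, our sufficient conditions apply to the smaller classes used in \cite{CvG}. At $\rho=\sigma=\omega/2$, condition \eqref{eq:old} asks for $\lambda>20/(3\omega)$, whereas the true threshold is $60/(23\omega)$. For $\rho=0$ and $\phi=\Lambda$, condition \eqref{eq:sharp} is $\frac2\lambda+\frac23\sigma<\omega$. Its sufficiency in that case is \cite[Theorem 1.1]{CvG}, which is therefore sharp. The conjecture on large blur holds for $F_2$ in the quantitative form of Theorems~\ref{thm:general} and~\ref{thm:hat}. For $\rho\ne\sigma$, if it is read as a statement about exact recovery of all bar codes, it fails by Theorem~\ref{thm:sharp}.

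The closest later work is that of Esedo\=glu and Santosa \cite{ES}. For a known Gaussian kernel they give conditions on the variance and the noise under which minimisation returns essentially the right bar code. Theorem~\ref{thm:noise} is a result of this type which holds for every variance and for many other kernels, with constants independent of the length and of the number of bars. Mao \cite{Mao} showed that a periodic binary signal with $2d$ jumps is determined by its Fourier coefficients of order at most $d$. This anticipates the role of the frequency $\pi/\omega$, but his stability constant depends on the signal and gives no uniform bound on $\lambda$. Boysen and Munk \cite{BM} study the statistical asymptotics of jump-penalised deconvolution of a step function. Other approaches to bar codes use an $L^1$ fidelity term \cite{CvGO}, the symbology \cite{ISW}, or an augmented Lagrangian \cite{DHL}.

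In place of the modifications of a supposed minimiser used in \cite{CvG}, we rely on a lower bound for the autocorrelation of $u-z$ which holds for every $u$ (Lemma~\ref{lem:main}). It starts from the familiar comparison of a nonlocal perimeter with the perimeter (see e.g.\ \cite{EO}). The test kernels which we insert into it are classical. The sine weight is the one used by Chernykh \cite{Ch} for the Jackson inequality, and its transform $W$ is Logan's extremal function \cite{Lo}. The kernel behind Theorem~\ref{thm:noise} comes from the theory of Ingham inequalities \cite{In,KL}, and related kernels are used in super-resolution \cite{HK}.

\section{Proofs of the Theorems}\label{sec:proofs}

\subsection{Missing interfaces and the autocorrelation inequality}

Throughout, $z\in\B_\omega$, $u\in\B$, and
\[
v:=u-z,\qquad D:=N(z)-N(u).
\]
Note that $D$ is even and that $v=(1-2z)|v|$. The \emph{cells} of $z$ are the open intervals into which its interfaces divide $\R$, including the unbounded ones. A cell is a bar or a space according as $z=1$ or $z=0$ on it. It is \emph{flipped} if $u=1-z$ a.e.\ on it. Unbounded cells are never flipped. We begin with a quantitative form of an observation from \cite{CvG}, where one flipped cell is found.

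\begin{lemma}\label{lem:flipped}
At least $D/2$ cells are flipped.
\end{lemma}
\begin{proof}
Suppose that $j$ cells are flipped. In each of the others choose a point, not an interface of $u$, at which $u=z$. The values of $u$ at these points are obtained by deleting $j$ terms from an alternating sequence with $N(z)$ changes. Each deletion removes at most two changes, so $N(u)\ge N(z)-2j$.
\end{proof}

For an even probability measure $K$ supported in $[-\omega,\omega]$ define
\[
h_K:=(2z-1)(2K*z-1).
\]
The map $K\mapsto h_K$ preserves averages, and
\begin{equation}\label{eq:vh}
v\,(1-2K*z)=|v|\,h_K .
\end{equation}

\begin{lemma}\label{lem:h}
Let $K$ be as above and let $I$ be a cell.
\begin{enumerate}
\item We have $h_K=2K*\chi_I-1$ a.e.\ on $I$. If $I$ is bounded, then $\int_Ih_K=|I|-2m(K)$.
\item If $K$ is the convolution of two even probability measures supported in $[-\omega/2,\omega/2]$, then $h_K\ge0$ a.e.
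\end{enumerate}
\end{lemma}
\begin{proof}
The only cells within distance $\omega$ of a point of $I$ are $I$ and its neighbours, and the neighbours have the opposite colour. This gives the formula for $h_K$. Moreover $\int_IK*\chi_I=\int(|I|-|t|)\,dK(t)$, because $|I|\ge\omega$.

In part 2, $K$ is an average of measures $\frac14\sum\delta_{\pm s\pm c}$ with $0\le s\le c\le\omega/2$, so it suffices to treat one of these. Let $x\in I$. The points $x+s-c$ and $x+s+c$ enclose $x$ and are at most $\omega\le|I|$ apart. Hence, for a.e.\ $x$, at least one of them lies in $I$. The same holds for $x-s-c$ and $x-s+c$. Thus $K*\chi_I\ge\frac12$ a.e.\ on $I$.
\end{proof}

\begin{lemma}\label{lem:main}
For every even probability measure $K$ supported in $[-\omega,\omega]$,
\[
\langle K*v,v\rangle\ge\frac{m(K)}2\,D+\int_\R|v|\,h_K .
\]
\end{lemma}
\begin{proof}
Since $u$ is binary,
\[
\int_\R u(x)u(x+t)\,dx=\int_\R u-\frac12\int_\R|u(x+t)-u(x)|\,dx\ge\int_\R u-\frac{|t|}2N(u).
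\]
For $z$ in place of $u$ and $|t|\le\omega$ this is an equality, because almost every interval of length $|t|$ contains at most one interface of $z$. Subtracting and integrating against $K$ gives
\[
\langle K*u,u\rangle-\langle K*z,z\rangle\ge\int_\R v+\frac{m(K)}2D .
\]
The left hand side equals $\langle K*v,v\rangle+2\langle K*z,v\rangle$, and \eqref{eq:vh} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

In this subsection
\[
K:=\phi_\rho*\phi_\rho,\qquad L:=\phi_\rho*\phi_\sigma,\qquad\Phi(u):=\|\phi_\rho*u-\phi_\sigma*z\|^2 .
\]
We set $\theta:=0$ if $\sigma\le\rho$, and $\theta:=1-\rho/\sigma$ otherwise. In parts 1 and 2 of the theorem, both $K$ and $L$ are supported in $[-\omega,\omega]$.

\begin{lemma}\label{lem:compare}
If $\rho+\max\{\rho,\sigma\}\le\omega$, then $h_L\ge(1-\theta)h_K\ge0$ a.e.
\end{lemma}
\begin{proof}
Since $\rho\le\omega/2$, Lemma~\ref{lem:h} gives $h_K\ge0$. If $\sigma=\rho$ there is nothing more to prove.

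Let $\sigma<\rho$. Here we use Birnbaum's peakedness argument \cite{Bi}. For $t>0$ the even function $\phi_\rho*\chi_{[-t,t]}$ has derivative $\phi_\rho(y+t)-\phi_\rho(y-t)\le0$ at a.e.\ $y>0$. Therefore
\[
(\phi_\rho*\phi_s)([-t,t])=\int\phi(y)\,(\phi_\rho*\chi_{[-t,t]})(sy)\,dy
\]
is non-increasing in $s\ge0$, and $L([-t,t])\ge K([-t,t])$. On a cell $(a,b)$ we have
\begin{equation}\label{eq:hcell}
h_L(x)=L([a-x,x-a])+L([x-b,b-x])-1,
\end{equation}
and likewise for $K$. Hence $h_L\ge h_K$.

Let $\rho<\sigma$. By the layer cake formula, $\phi=\int\frac1{2b}\chi_{[-b,b]}\,dP(b)$ for a probability measure $P$ on $(0,1]$. Consequently
\[
\phi_\sigma=(1-\theta)\phi_\rho+\theta\int U_b\,dP(b),
\]
where $U_b$ is the uniform distribution on $\{b\rho\le|x|\le b\sigma\}$. Write $U_b=\frac12(\delta_c+\delta_{-c})*V_b$, where $c=b(\rho+\sigma)/2\le\omega/2$ and $V_b$ is uniform on $\{|x|\le b(\sigma-\rho)/2\}$. The measure $\phi_\rho*V_b$ is even and is supported in $\{|x|\le(\rho+\sigma)/2\}$. So $h_{\phi_\rho*U_b}\ge0$ by Lemma~\ref{lem:h}, and
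\[
h_L-(1-\theta)h_K=\theta\int h_{\phi_\rho*U_b}\,dP(b)\ge0 .\qedhere
\]
\end{proof}

\noindent{\bf Sufficiency in parts 1 and 2.}
Assume \eqref{eq:sharp} and $\lambda\theta\mu\le2$, and let $u\ne z$. Expanding the square and using \eqref{eq:vh}, we obtain
\begin{equation}\label{eq:expand}
\Phi(u)-\Phi(z)=\langle K*v,v\rangle+2\langle(K-L)*z,v\rangle=\langle K*v,v\rangle+\int|v|(h_L-h_K).
\end{equation}

Suppose first that $D>0$. We apply Lemma~\ref{lem:main}. Since $h_L\ge0$, we may then restrict the integral to $D/2$ flipped cells, and Lemma~\ref{lem:h} gives
\[
\Phi(u)-\Phi(z)\ge\frac\mu2D+\int|v|h_L\ge\frac D2(\mu+\omega-2\nu).
\]
By \eqref{eq:sharp} this exceeds $D/\lambda$, so $F_3(u)>F_3(z)$.

Suppose next that $D\le0$. We apply Lemma~\ref{lem:main} only to the fraction $\theta$ of the term $\langle K*v,v\rangle=\|\phi_\rho*v\|^2$ in \eqref{eq:expand}. This gives
\[
F_3(u)-F_3(z)\ge|D|\Bigl(1-\frac{\lambda\theta\mu}2\Bigr)+\lambda(1-\theta)\|\phi_\rho*v\|^2+\lambda\int|v|\bigl(h_L-(1-\theta)h_K\bigr).
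\]
All three terms are non-negative, and if $\theta<1$ the second is positive. If $\theta=1$, then $\rho=0$, $\mu=0$ and $L=\phi_\sigma$. By \eqref{eq:hcell}, $h_L$ is positive on the unbounded cells and concave on the bounded ones. On a bounded cell it is also non-negative, with integral at least $\omega-2\nu>0$, and hence positive. So the third term is positive. \qed

\medskip
\noindent{\bf The remaining assertions of parts 1 and 2.}
For $z=\chi_{[0,\omega]}$ we have
\[
\Phi(0)-\Phi(z)=2\langle L*z,z\rangle-\langle K*z,z\rangle=2(\omega-\nu)-(\omega-\mu).
\]
Thus $F_3(0)>F_3(z)$ is equivalent to \eqref{eq:sharp}, which proves necessity.

Now let $0<\rho<\sigma\le\omega-\rho$. Integrating $h_L\ge0$ over the bar of this $z$ shows that $\omega-2\nu\ge0$. Hence $\theta\mu<\mu\le\omega-2\nu+\mu$, and \eqref{eq:sharp} and \eqref{eq:upper} are compatible.

Next, the identity $|a+b|+|a-b|=2\max\{|a|,|b|\}$ gives
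\begin{equation}\label{eq:max}
m(\phi_\rho*\phi_\sigma)=\iint\max\{\rho|x|,\sigma|y|\}\,\phi(x)\phi(y)\,dx\,dy ,
\end{equation}
so that $\nu>\mu$. If $I$ is a bar of any $z\in\B_\omega$, then $\int_I(h_L-h_K)=2(\mu-\nu)<0$. The integrand is continuous on $I$ and is negative at some $x\in I$. Take $v=-\chi_{(x,x+\e)}$. Since $K$ has a density, $\langle K*v,v\rangle\le\e K([-\e,\e])=o(\e)$. By \eqref{eq:expand}, $\Phi(z+v)<\Phi(z)$ for some small $\e$. Then $F_3(z+v)<F_3(z)$ for all large $\lambda$. \qed

\medskip
\noindent{\bf Part 3.}
Choose $b$ with $\max\{\omega,\rho+\min\{\rho,\sigma\}\}<b<\rho+\max\{\rho,\sigma\}$, and let $z=\chi_{[0,b]}$. Up to an additive constant,
\[
\Phi(\chi_{[0,y]})=\int(y-|t|)_+\,dK(t)-2\int_0^yL*z .
\]
The derivative at $y=b$ is $K([-b,b])-L([-b,b])$. The supports of $K$ and $L$ are $[-2\rho,2\rho]$ and $[-\rho-\sigma,\rho+\sigma]$, so exactly one of these two masses equals $1$. Hence the derivative is not zero. Moving the right interface in the appropriate direction lowers $\Phi$ and leaves $N$ unchanged. \qed

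\subsection{Proofs of Theorem~\ref{thm:general} and Theorem~\ref{thm:hat}, part 1}

We look for a kernel to which Lemma~\ref{lem:h}, part 2 applies and whose Fourier transform is non-positive at high frequencies. Let
\[
\psi(x):=\frac\pi{2\omega}\cos\Bigl(\frac{\pi x}\omega\Bigr)\chi_{[-\omega/2,\omega/2]}(x),\qquad A:=\tfrac12(\delta_{\omega/2}+\delta_{-\omega/2})*\psi .
\]
Thus $\psi$ is a probability density, $A(x)=\frac\pi{4\omega}\sin(\pi|x|/\omega)$ on $[-\omega,\omega]$, and $m(A)=\omega/2$. Direct integration gives
\begin{equation}\label{eq:transforms}
\widehat\psi(\pi t/\omega)=\frac{\cos(\pi t/2)}{1-t^2},\qquad\widehat A(\pi t/\omega)=W(t)=(1-t^2)\,\widehat\psi(\pi t/\omega)^2 .
\end{equation}
The product formula for the cosine shows that $0\le\cos(\pi t/2)\le1-t^2$ for $|t|\le1$. Therefore
\begin{equation}\label{eq:W}
0\le W(t)\le1-t^2\quad(|t|\le1),\qquad W(t)\le0\quad(|t|\ge1).
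\end{equation}

\begin{lemma}\label{lem:fourier}
For all $z\in\B_\omega$ and $u\in\B$,
\[
\frac\omega4\,D\le\frac1{2\pi}\int_{-\pi/\omega}^{\pi/\omega}W\Bigl(\frac{\omega\xi}\pi\Bigr)\,|\widehat v(\xi)|^2\,d\xi .
\]
\end{lemma}
\begin{proof}
Lemmas~\ref{lem:h} and~\ref{lem:main} give $\langle A*v,v\rangle\ge\omega D/4$. Apply Plancherel's theorem and discard the frequencies $|\xi|>\pi/\omega$, where $\widehat A\le0$.
\end{proof}

Lower bounds on $\lambda_*(\infty)$ come from periodic codes. Let $s_p$ be the characteristic function of $[0,p/2)+p\Z$, and let $R(p)$ be the root mean square of $k*s_p-\frac12$ over a period.

\begin{lemma}\label{lem:waves}
If $p>2\omega$ and $R(2\omega)+R(p)\le R_0$ with $R_0>0$, then $\lambda_*(\infty)\ge\bigl(\frac1\omega-\frac2p\bigr)R_0^{-2}$.
\end{lemma}
\begin{proof}
Let $z=s_{2\omega}\chi_{[0,\ell]}$ and $u=s_p\chi_{[0,\ell]}$, where $\ell\to\infty$ through multiples of $\omega$. Then $D=(\frac1\omega-\frac2p)\ell+O(1)$. For either square wave $s$, the function $k*(s\chi_{[0,\ell]})-(k*s)\chi_{[0,\ell]}$ is bounded uniformly in $\ell$. Its $L^1$ norm is at most $2\int|k(t)|\min\{|t|,\ell\}\,dt=o(\ell)$, so its $L^2$ norm is $o(\ell^{1/2})$. By the triangle inequality, $\|k*v\|\le(R_0+o(1))\ell^{1/2}$.
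\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:general}.}
Since $|\widehat k|$ is even, the right hand side in Lemma~\ref{lem:fourier} is at most $\|k*v\|^2\sup_{0\le t<1}W(t)|\widehat k(\pi t/\omega)|^{-2}$. Together with \eqref{eq:W} this proves part 1.

For the Gaussian, $\widehat k(\pi t/\omega)=e^{-\alpha t^2/2}$. By \eqref{eq:W},
\[
W(t)e^{\alpha t^2}\le e^\alpha(1-t^2)e^{-\alpha(1-t^2)}\le\frac{e^{\alpha-1}}\alpha\qquad(0\le t<1),
\]
and the upper bound follows because $4/e<3/2$. For the lower bound let $t=(1-1/\alpha)^{1/2}$ and $p=2\omega/t$. The function $s_p-\frac12$ has root mean square $\frac12$, and all its frequencies have modulus at least $\pi t/\omega$. Parseval's identity gives $R(p)\le\frac12e^{(1-\alpha)/2}$, and similarly $R(2\omega)\le\frac12e^{-\alpha/2}$. Since $1-t\ge1/(2\alpha)$, Lemma~\ref{lem:waves} yields
\[
\omega\lambda_*(\infty)\ge\frac2{(1+\sqrt e)^2}\,\frac{e^\alpha}\alpha\ge\frac14\,\frac{e^\alpha}\alpha .
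\]
\qed

\medskip
For the hat function we make repeated use of the identity
\begin{equation}\label{eq:second}
\sigma^2\Lambda_\sigma''=\delta_{-\sigma}-2\delta_0+\delta_\sigma .
\end{equation}

\begin{lemma}\label{lem:periodic}
If $q$ is bounded and $p$-periodic with mean $\bar q$, then
\[
\|\Lambda_\sigma*q-\bar q\|_\infty\le\frac{(p-\sigma)^2}{\sigma^2}\,\|q-\bar q\|_\infty .
\]
\end{lemma}
\begin{proof}
Let $S$ be $p$-periodic with $S''=q-\bar q$. By \eqref{eq:second}, $\sigma^2(\Lambda_\sigma*q-\bar q)$ is the centred second difference of $S$ with step $\sigma$. By periodicity this equals the centred second difference with step $\sigma-p$, which is bounded by $(\sigma-p)^2\|S''\|_\infty$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:hat}, part 1.}
Let $0\le t<1$ and $y:=rt/2\le t$. The inequality $\sin\pi y\ge\pi y(1-y)$ on $[0,1]$ gives
\[
\widehat{\Lambda_\sigma}(\pi t/\omega)=\Bigl(\frac{\sin\pi y}{\pi y}\Bigr)^2\ge(1-y)^2 .
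\]
Also $W(t)\le2(1-t)\le2(1-y)$. So the quotient in Theorem~\ref{thm:general} is at most $2(1-y)^{-3}\le16(2-r)^{-3}$, which proves the upper bound.

The pair $z=\chi_{[0,\omega]}$, $u=0$ shows that $\omega\lambda_*(\infty)\ge2$. This settles the lower bound for $r\le1$. For $1\le r<2$ take $p=(4-r)\omega$. By Lemma~\ref{lem:periodic}, $R(2\omega)+R(p)\le(\frac12+2)(2-r)^2/r^2$. Lemma~\ref{lem:waves} now gives
\[
\omega\lambda_*(\infty)\ge\frac{2-r}{4-r}\cdot\frac{4r^4}{25(2-r)^4}\ge\frac4{75(2-r)^3}\ge\frac1{20(2-r)^3}.
\]
\qed

\subsection{Proof of Theorem~\ref{thm:hat}, parts 2 and 3}

By scaling we may take $\omega=1$, so that $\sigma=r\ge2$. The length $\ell$ is finite and large, and $c,C$ denote positive constants which depend only on $\sigma$.

By Lemma~\ref{lem:periodic}, $\Lambda_\sigma$ maps every $\sigma$-periodic function to a constant. The lower bounds rest on the fact that a slow deformation of such a function is almost invisible as well.

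\begin{lemma}\label{lem:deform}
Let $s$ be the characteristic function of $[0,b)+\sigma\Z$, where $0<b<\sigma$. Let $\Theta$ be smooth, equal to $0$ on $(-\infty,\frac14]$ and equal to an integer on $[\frac34,\infty)$. Put $\tilde s(x):=s(x-\sigma\Theta(x/\ell))$. Then $\tilde s-s$ vanishes outside $[\ell/4,3\ell/4]$, and $\|\Lambda_\sigma*(\tilde s-s)\|^2=O(\ell^{-3})$ as $\ell\to\infty$.
\end{lemma}
\begin{proof}
The first claim is clear. Fix $x$, and let $T$ be the affine function tangent at $x$ to $y\mapsto y-\sigma\Theta(y/\ell)$. All estimates below are uniform in $x$. The slope of $T$ is $1+O(\ell^{-1})$, so $s\circ T$ has period $\sigma+O(\ell^{-1})$ and mean $b/\sigma$. By Lemma~\ref{lem:periodic}, $\Lambda_\sigma*(s\circ T)=b/\sigma+O(\ell^{-2})$, while $\Lambda_\sigma*s=b/\sigma$.

For $|y-x|\le\sigma$ we have $y-\sigma\Theta(y/\ell)=T(y)+O(\ell^{-2})$. Hence $\tilde s(y)\ne s(T(y))$ only if $T(y)$ lies within $O(\ell^{-2})$ of a jump of $s$. These $y$ form a subset of $[x-\sigma,x+\sigma]$ of measure $O(\ell^{-2})$. It follows that $\Lambda_\sigma*(\tilde s-s)(x)=O(\ell^{-2})$. This function is supported in an interval of length $O(\ell)$, and the lemma follows.
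\end{proof}

\noindent{\bf The lower bounds.}
In both constructions $z$ is obtained from a periodic function by erasing the bars not contained in $[1,\ell-1]$, and $u:=z+\tilde s-s$. For large $\ell$ the map $G(x):=x-\sigma\Theta(x/\ell)$ is strictly increasing.

For $\sigma\ge2$ take $b=\sigma/2$, let $z$ come from $s$, and let $\Theta=1$ on $[\frac34,\infty)$. Then $z\in\B_1(\ell)$ and $u\in\B(\ell)$. If $a<\ell/4$ and $a'>3\ell/4$, then $G$ maps $[a,a']$ onto $[a,a'-\sigma]$. So one period is lost and $D=2$. Lemma~\ref{lem:deform} gives $\lambda_*(\ell)\ge c\ell^3$.

For $\sigma\ge4$ take $b=\sigma/4$ and let $z$ come from $s+s(\cdot-\sigma/2)$, so that again $z\in\B_1(\ell)$. Choose $\Theta$ supported in $[\frac14,\frac34]$, with $0\le\Theta\le\frac14$ and $\Theta=\frac14$ on $[\frac13,\frac23]$. Then $\tilde s$ vanishes outside $[0,\sigma/2)+\sigma\Z$. Thus it does not overlap $s(\cdot-\sigma/2)$, and $u\in\B(\ell)$. Since $G$ is the identity outside $[\ell/4,3\ell/4]$, the deformation preserves the number of jumps of $s$. At each point of $\sigma/2+\sigma\Z$ in $(\ell/3,2\ell/3)$, a downward jump of $\tilde s$ cancels an upward jump of $s(\cdot-\sigma/2)$. Hence $D\ge c\ell$, and $\lambda_*(\ell)\ge c\ell^4$. \qed

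\medskip
\noindent{\bf The upper bound in part 3.}
Let $z\in\B_1(\ell)$ and $u\in\B(\ell)$ with $D\ge2$, and put $g:=\Lambda_\sigma*v$. So that the notation also serves for part 2, let $\e:=1/6$ if $\sigma\ge4$, and $\e:=(4-\sigma)/12\le1/6$ if $2\le\sigma<4$. Fix a smooth probability density $\zeta$ supported in $[-\e,\e]$. Set $w:=\zeta*v$ and $\Delta q:=q(\cdot+\sigma)-q$. By \eqref{eq:second},
\begin{equation}\label{eq:d2w}
\Delta^2w(x-\sigma)=\sigma^2(\zeta''*g)(x).
\end{equation}
Choose an integer $n\le C\ell$ such that $w$ and $\Delta w$ are supported in an interval of length less than $n\sigma$. For $x$ in this interval,
\begin{equation}\label{eq:telescope}
w(x)=\sum_{j=1}^n\Delta w(x-j\sigma),\qquad\Delta w(x)=\sum_{j=1}^n\Delta^2w(x-j\sigma).
\end{equation}
Therefore $\|w\|\le n^2\|\Delta^2w\|\le C\ell^2\|g\|$. Every flipped cell contains an interval of length $2/3$ on which $|w|=1$. By Lemma~\ref{lem:flipped}, $D/3\le\|w\|^2\le C\ell^4\|g\|^2$, as required. \qed

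\medskip
For $\sigma<4$ one power of $\ell$ can be saved, because a period is too short to hold four cells of $z$. Keeping the notation above, let
\[
\kappa:=\max\{\|\Delta w\|_\infty,\ \|\Lambda_\sigma*w\|_\infty\}.
\]
By \eqref{eq:d2w}, $|\Delta^2w(x-\sigma)|\le C\|g\|_{L^2(x-\e,x+\e)}$. These intervals are disjoint as $x$ runs through a progression of step $\sigma$. So \eqref{eq:telescope} and the Cauchy--Schwarz inequality give $\|\Delta w\|_\infty\le Cn^{1/2}\|g\|$. Also $\Lambda_\sigma*w=\zeta*g$ is bounded by $C\|g\|$. Since there is a flipped cell, $1=\|w\|_\infty\le n\|\Delta w\|_\infty$. In summary,
\begin{equation}\label{eq:kappa}
c\,\ell^{-1}\le\kappa\le C\ell^{1/2}\|g\| .
\end{equation}
For an interval $Q$, let $D(Q)$ be the number of interfaces of $z$ in $Q$ minus the number of interfaces of $u$ in $Q$.

\begin{lemma}\label{lem:block}
If $2\le\sigma<4$ and $|Q|\le1/(20\kappa)$, then $D(Q)\le10$.
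\end{lemma}
\begin{proof}
An interval of length less than $5$ contains at most five interfaces of $z$, so we may assume that $\kappa\le1/100$. If $Q$ contains no flipped cell, then $u$ agrees with $z$ on part of each cell contained in $Q$, and hence $D(Q)\le2$.

Otherwise let $x_0$ be the midpoint of a flipped cell contained in $Q$. We assume that this cell is a bar; for a space, replace $u,z,w$ by $1-u,1-z,-w$ in what follows. Then $w(x)=-1$ for $|x-x_0|\le\frac12-\e$, and in particular for $|x-x_0|\le\frac13$. Since $\sigma<4$, we have $\int_{-1/3}^{1/3}\Lambda_\sigma>\frac16-\frac1{144}>\frac17$. Thus
\[
-\kappa\le\Lambda_\sigma*w(x_0)\le-\tfrac17+\max_{|x-x_0|\le\sigma}w_+(x).
\]
Translating a maximum point by $\sigma$ if necessary, we find $x_1\in[x_0,x_0+\sigma]$ with $w(x_1)\ge\frac17-2\kappa>\frac1{10}$.

Let $J_j:=\{x:|x-x_0-j\sigma|\le\frac12-2\e\}$. The indices with $J_j\subset Q$ form a range $j_1\le j\le j_2$ which contains $0$. They satisfy $|j|\le|Q|/2$, so that $|w(\cdot+j\sigma)-w|\le|j|\kappa\le\frac1{40}$. For these $j$ we conclude that
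\[
w<0\text{ on the closed $\e$-neighbourhood of }J_j,\qquad w(x_1+j\sigma)>0 .
\]

It follows that $J_j$ lies in a bar of $z$. Indeed, if it met the closure of a space, that closure would contain an interval $[x-\e,x+\e]$ meeting $J_j$, and then $w(x)\ge0$. Next, there is a point $p_j$ within $\e$ of $x_0+j\sigma$ at which $v=-1$, and a point $q_j$ within $\e$ of $x_1+j\sigma$ at which $v=1$. We choose them away from all interfaces. Since $\e\le\frac16$, we have $p_j\in J_j$.

Let $j_1\le j<j_2$. Because $z(q_j)=0$, the point $q_j$ lies in neither $J_j$ nor $J_{j+1}$, and so it lies in the gap between them. The values of $u$ at $p_j<q_j<p_{j+1}$ are $0,1,0$. Hence $u$ has at least two interfaces in $(p_j,p_{j+1})$. The interfaces of $z$ in this interval are even in number and lie in the gap, whose length is $\sigma-1+4\e<3$. So there are at most two of them.

Summing over $j$ gives $D([p_{j_1},p_{j_2}])\le0$. The rest of $Q$ consists of two intervals, each of length at most $\sigma+\frac12+\e<5$. Together they contain at most ten interfaces of $z$.
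\end{proof}

\noindent{\bf The upper bound in part 2.}
Partition $[0,\ell]$ into at most $20\kappa\ell+1$ intervals to which Lemma~\ref{lem:block} applies. Using both inequalities in \eqref{eq:kappa}, we get
\[
D\le10(20\kappa\ell+1)\le C\kappa\ell\le C\ell^{3/2}\|g\| .
\]
Hence $D\le D^2\le C\ell^3\|g\|^2$. \qed

\subsection{Proof of Theorem~\ref{thm:noise}}

The assumptions imply that $\eta^2<\beta\omega/32$. Comparing the energies of $u$ and $z$ gives
\begin{equation}\label{eq:energy}
D\ge\lambda\bigl(\|k*u-f\|^2-\eta^2\bigr)\ge\lambda\|k*v\|\bigl(\|k*v\|-2\eta\bigr).
\end{equation}
The first inequality shows that $D>-2$, and so $D\ge0$. Suppose that $D\ge2$. By Theorem~\ref{thm:general}, $\|k*v\|^2\ge\beta\omega D/4>16\eta^2$. Then \eqref{eq:energy} gives
\[
D>\frac\lambda2\|k*v\|^2\ge\frac{\lambda\beta\omega}8D\ge D,
\]
a contradiction. Hence $D=0$, and \eqref{eq:energy} yields $\|k*v\|\le2\eta$.

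To locate the interfaces, let $B:=\psi*\psi$ and $M:=\tau^{-2}A+(1-\tau^{-2})B$. By \eqref{eq:transforms},
\[
\widehat M(\pi t/\omega)=\Bigl(1-\frac{t^2}{\tau^2}\Bigr)\widehat\psi(\pi t/\omega)^2\le\chi_{[-\tau,\tau]}(t)\le\frac{1-\tau^{-2}}\beta\,|\widehat k(\pi t/\omega)|^2 .
\]
Since $h_A\ge0$, we have $h_M\ge(1-\tau^{-2})h_B$. Lemma~\ref{lem:main} with $D=0$ and Plancherel's theorem therefore give
\[
\beta\int|v|\,h_B\le\|k*v\|^2\le4\eta^2 .
\]
Let $d(x):=\min\{\omega/2,\min_i|x-x_i|\}$. A point $x$ of a cell lies in a subinterval of that cell of length $\omega$, at distance $d(x)$ from the nearer end. By Lemma~\ref{lem:h} and formula \eqref{eq:B} of the appendix, $h_B\ge\frac\pi4\sin(\pi d/\omega)\ge d/\omega$. Thus
\begin{equation}\label{eq:weighted}
\int|v|\,d\le\frac{4\omega\eta^2}\beta<\frac{\omega^2}8 .
\end{equation}

The integral of $d$ over each of $(x_i-\omega/2,x_i)$ and $(x_i,x_i+\omega/2)$ is $\omega^2/8$. So $u$ agrees with $z$ on part of each, and has an interface in between. The intervals $(x_i-\omega/2,x_i+\omega/2)$ are disjoint and $N(u)=N(z)$. Hence the $i$th of them contains exactly one interface of $u$, namely $y_i$, and $|v|=1$ between $x_i$ and $y_i$. The left hand side of \eqref{eq:weighted} is therefore at least $\frac12\sum_i|x_i-y_i|^2$. \qed

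\section{Discussion}

The proofs show which errors determine the critical fidelity parameter. For blur of size at most $\omega/2$, no error is cheaper than the loss of one narrowest bar. For the hat kernel a new error appears as $\sigma$ reaches $2\omega$: a long periodic run of bars can be stretched slowly until one bar is lost. From $\sigma=4\omega$ on, a period can hold two bars, and a fixed fraction of all bars can be merged at the same order of cost.

These are worst case statements, and the bad codes contain long periodic runs. They are consistent with the simulations in \cite{CvG}, where particular codes are well reconstructed for $\sigma$ above $2\omega$.

Some questions remain open. For $0<\rho<\sigma$ we have found the left endpoint of the set of admissible $\lambda$ and shown that this set is bounded, but we do not claim that \eqref{eq:upper} is optimal. The constants in Theorems~\ref{thm:general}--\ref{thm:noise} have not been optimised. Finally, our results concern the energy itself, and do not address the convergence of algorithms for minimising it.

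\appendix

\section{Calculations for Corollary~\ref{cor:hat} and Theorem~\ref{thm:noise}}\label{app}

Let $H(t):=\int_{-t}^t\Lambda=1-(1-t)_+^2$ for $t\ge0$. For $0<\sigma\le\rho$, formula \eqref{eq:max}, which holds for all sizes, gives
\begin{align*}
m(\Lambda_\rho*\Lambda_\sigma)&=\int_0^\rho\bigl(1-H(t/\rho)H(t/\sigma)\bigr)\,dt\\
&=\frac\rho3+\int_0^\sigma\Bigl(\frac{2t}\rho-\frac{t^2}{\rho^2}\Bigr)\Bigl(1-\frac t\sigma\Bigr)^2dt
=\frac\rho3+\frac{\sigma^2}{6\rho}-\frac{\sigma^3}{30\rho^2}.
\end{align*}
The result is also valid for $\sigma=0$. Thus $\mu=7\rho/15$ and
\[
2\nu-\mu=\frac{3\rho^3+5\rho\sigma^2-\sigma^3}{15\rho^2},
\]
so Corollary~\ref{cor:hat} follows from Theorem~\ref{thm:sharp}.

To compute $B=\psi*\psi$, take $\omega=\pi$. For $0\le x\le\pi$,
\[
B(x)=\frac14\int_{x-\pi/2}^{\pi/2}\cos y\,\cos(x-y)\,dy=\frac{(\pi-x)\cos x+\sin x}8,
\]
and hence $\int_0^xB=\frac18\bigl((\pi-x)\sin x+2-2\cos x\bigr)$. Adding the values of this integral at $x$ and at $\pi-x$ gives $B*\chi_{[0,\pi]}(x)=\frac12+\frac\pi8\sin x$. After rescaling,
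\begin{equation}\label{eq:B}
2B*\chi_{[0,\omega]}(x)-1=\frac\pi4\sin\frac{\pi x}\omega\qquad(0\le x\le\omega).
\end{equation}

\end{document}
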